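\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pt}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\restr}{\mathbin{\vrule height 1.5ex depth 0pt width .12ex
  \vrule height .12ex depth 0pt width 1.2ex}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Tensor rectifiability of $G$-flat chains \emph{via} translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

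\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a normal rectifiable chain in $\R^{n_1}\times\R^{n_2}$ with
coefficients in a complete Abelian normed group. Goldman and Merlet proved
that if almost every tangent plane of $A$ is the product of a $k_1$-plane and
a $k_2$-plane, then $A$ is carried by the product of a $k_1$-rectifiable set
and a $k_2$-rectifiable set. We give a short proof of this theorem in its full
generality. By the homotopy formula, suitable linear images of $A$ move
continuously \emph{in mass} when they are translated along the second factor.
Fubini's theorem turns this continuity into the product structure. The proof
does not use tensor flat chains, indecomposable components or the rectifiable
slices theorem.
\end{abstract}

\section{Introduction}

Fix integers $0\le k_l\le n_l$ for $l=1,2$, set $k:=k_1+k_2$, $n:=n_1+n_2$,
and identify $\R^n$ with $\R^{n_1}\times\R^{n_2}$. Let $\mu$ be a finite
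$k$-rectifiable measure on $\R^n$ and let $T_x\mu$ be its approximate tangent
plane, which exists for $\mu$-almost every $x$. Following~\cite{GM}, we
compare a global and an infinitesimal product structure.

\begin{definition}
The measure $\mu$ is called \emph{$(k_1,k_2)$-rectifiable} when it is carried
by a product $\Sigma^1\times\Sigma^2$ in which each $\Sigma^l$ is a
$k_l$-rectifiable subset of $\R^{n_l}$.
\end{definition}

\begin{definition}
The field $T\mu$ is called \emph{$(k_1,k_2)$-split} when, $\mu$-almost
everywhere, $T_x\mu$ is the product of a $k_1$-plane of $\R^{n_1}$ and a
$k_2$-plane of $\R^{n_2}$.
\end{definition}

The purpose of this note is to give a short proof of the following result.

\begin{theorem}[{Goldman--Merlet~\cite[Theorem~1.3]{GM}}]\label{thm_main}
Let $A$ be a normal rectifiable $k$-chain in $\R^n$ over a complete Abelian
normed group $G$, with mass measure $\mu_A$. Then the two properties below are
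equivalent.
\begin{enumerate}[(i)]
\item $T\mu_A$ is $(k_1,k_2)$-split.
\item $\mu_A$ is $(k_1,k_2)$-rectifiable, that is,
$A=A\restr(\Sigma^1\times\Sigma^2)$ with $\Sigma^l\subset\R^{n_l}$
$k_l$-rectifiable for $l=1,2$.
\end{enumerate}
\end{theorem}

The theorem is applied in~\cite{GM_defect} to the defect measures of a family
of non-convex energies. Its substance is the implication
(i)$\implies$(ii), and the only earlier proof known to us is the original one.
That proof first treats the case $k_1=0$ by decomposing $A$ into
set-indecomposable components~\cite{GM_decomp}. It then builds a theory of
tensor flat chains, in which $A$ becomes a $k_1$-chain whose coefficients are
$k_2$-chains, and applies White's rectifiable slices theorem~\cite{White_rect}
to this new chain.

Here the coefficient group never changes and only the classical operations on
chains are used. We obtain (i)$\implies$(ii) by applying the following
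constant rank theorem to the two projections $\R^n\to\R^{n_l}$.

\begin{theorem}\label{thm_rank}
Let $A$ be a normal rectifiable $k$-chain in $\R^n$ over $G$, let
$f:\R^n\to\R^m$ be linear and let $0\le r\le k$. Assume that
\begin{equation}\label{rank}
\dim f(T_x\mu_A)=r\qquad\text{for $\mu_A$-almost every }x.
\end{equation}
Then there is an $r$-rectifiable set $\Sigma\subset\R^m$ such that
$f(x)\in\Sigma$ for $\mu_A$-almost every $x$.
\end{theorem}

\subsection*{Outline of the proof of Theorem~\ref{thm_rank}}

Set $d:=k-r$ and complete $f$ into a linear map
$F=(f,p):\R^n\to\R^m\times\R^d$. Let $\tau_h$ be the translation by $(0,h)$ in
the target space.\medskip

\noindent
\textit{Step 1. Translations are continuous in mass
(Proposition~\ref{prop_cont}).}
By~\eqref{rank}, the plane $F(T_x\mu_A)$ and the vector $(0,h)$ lie in a common
space of dimension $k$. Hence $F_\#A$ sweeps no $(k+1)$-volume when it is
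translated, and the homotopy formula gives
\[
\M(\tau_hF_\#A-F_\#A)\le|h|\,\M(F_\#\pt A).
\]
The same holds for the normal restrictions of $A$. By approximation,
$h\mapsto\tau_hF_\#(A\restr E)$ is continuous in mass for every compact set
$E$.\medskip

\noindent
\textit{Step 2. Countably many sections suffice.}
Take for $E$ a small piece of a $k$-manifold, and choose $p$ so that $F$ is
bi-Lipschitz on $E$. By Step~1, the \emph{rational} translates of $F(E)$
together carry \emph{all} the translates of $F_\#(A\restr E)$. Fubini's theorem
then provides $y\in\R^d$ such that, for $\mu_A$-almost every $x\in E$,
\[
f(x)\in\bigcup_{h\in\Q^d}f\big(E\cap\{p=y-h\}\big).
\]
This set is $r$-rectifiable.

\subsubsection*{Further remarks}

\noindent
(a) Both steps have classical models. For a cycle, Step~1 is the usual proof
that a current which is tangent to a fixed direction is invariant in that
direction, see~\cite[4.3.15]{Federer}. Step~2 adapts the idea behind Plessner's
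theorem~\cite{Plessner}: a measure whose translates vary continuously in total
variation is absolutely continuous. For related results
see~\cite{Larsen} on separable orbits, \cite{Lyons} on the use of Fubini's
theorem and~\cite{Zabell} on non-transitive actions. These results are not
invoked below. Our contribution is to combine the two ideas in the present
problem.\medskip

\noindent
(b) Besides the basic constructions of~\cite{Fleming}, we use one theorem on
flat chains: a nonzero $k$-chain cannot be supported in an $\h^k$-null
set~\cite{White_def}. This fact already underlies the statement of
Theorem~\ref{thm_main}, since it ensures that $\mu_A\ll\h^k$.\medskip

\noindent
(c) The theory of tensor flat chains developed in~\cite{GM,GM_comp} has its own
interest and is not revisited here.

\subsubsection*{Organization of the paper}

Section~\ref{S_ex} illustrates the method and is not used afterwards.
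Section~\ref{S_chains} lists the properties of flat chains that we need.
The two theorems are proved in Section~\ref{S_main}.

\subsubsection*{Conventions and notation}

Chains are flat chains in the sense of Fleming~\cite{Fleming}, with
coefficients in an arbitrary complete Abelian normed group $G$. As
in~\cite{White_def,White_rect,GM}, their supports need not be compact. The mass
is denoted by $\M$, and $A$ is \emph{normal} if $\M(A)+\M(\pt A)<\infty$.
\medskip

\noindent
We write $\h^k$ for the Hausdorff measure and $\LL^d$ for the Lebesgue measure.
A measure is \emph{carried} by a Borel set if it vanishes on the complement of
this set.\medskip

\noindent
A \emph{$k$-manifold} is an embedded $k$-dimensional submanifold of class
$C^1$. A Borel set is \emph{$k$-rectifiable} if countably many $k$-manifolds
cover it up to an $\h^k$-null set. A countable union of Lipschitz images of
$\R^k$ is $k$-rectifiable~\cite[3.2.29]{Federer}. A finite measure $\mu$ is
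$k$-rectifiable if it is carried by a $k$-rectifiable set and $\mu\ll\h^k$. In
this case we have, for every $k$-manifold $M$ (see~\cite[Section~2.11]{AFP}),
\begin{equation}\label{tangent}
T_x\mu=T_xM\qquad\text{for $\mu$-almost every }x\in M.
\end{equation}

\noindent
Finally, $\R^0=\Q^0=\{0\}$ and $\LL^0$ is the unit mass. With this convention
the limit cases $r=0$ and $r=k$ need no separate treatment.

\section{Examples and counterexamples}\label{S_ex}

In this section $G=\Z$ and $f$ is the projection on the first factor. In the
first two examples $n_1=n_2=1$, $(k_1,k_2)=(0,1)$, $F$ is the identity and
$\tau_h$ is a vertical translation.\medskip

\noindent
\textit{Example 1.}
If $A$ is a vertical segment with multiplicity one, then
$\M(\tau_hA-A)\le2|h|$. If the segment is oblique, it is disjoint from its
translates and $\M(\tau_hA-A)=2\M(A)$ for all $h\ne0$. Continuity in mass thus
detects the direction of the tangent.\medskip

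\noindent
\textit{Example 2.}
After exchanging the axes, \cite[Section~2, Example~5]{GM} provides a nonzero
rectifiable $1$-chain $A$ with vertical tangents which is carried by
$\{(\varphi(t),t):0<t<1\}$, where $\varphi$ is strictly increasing. This set
meets each vertical line at most once. Hence $\mu_A$ is not
$(0,1)$-rectifiable, and again $\M(\tau_hA-A)=2\M(A)$ for $h\ne0$. Here
$\M(\pt A)=\infty$, so Step~1 fails without a condition on the boundary.
\medskip

\noindent
\textit{Example 3.}
Let $A$ be the product of two oriented circles in $\R^2\times\R^2$ and let
$p(x)=x_3$. The map $F$ folds the second circle onto a segment, so that
$F_\#A=0$. Such cancellations are the reason for restricting $A$ to a small set
$E$ before applying $F$.

\section{$G$-flat chains}\label{S_chains}

We use the following five standard properties. Throughout the section, $B$ is a
$k$-chain of finite mass in a Euclidean space $\R^N$.

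\begin{enumerate}[(P1)]
\item \textit{Restrictions}~\cite[Section~4]{Fleming}.
The restriction $B\restr S$ to a Borel set $S$ is additive in $B$ and in $S$,
and $(B\restr S)\restr S'=B\restr(S\cap S')$. The formula
$\mu_B(S):=\M(B\restr S)$ defines a finite Borel measure, and
$\supp B=\supp\mu_B$.

\item \textit{Push-forwards}~\cite[Sections~5 and~6]{Fleming}.
A Lipschitz map $g$ between Euclidean spaces induces a group morphism $g_\#$
which commutes with $\pt$ and satisfies
\[
(g'\circ g)_\#=g'_\#\,g_\#,\qquad\qquad\M(g_\#B)\le\Lip(g)^k\,\M(B).
\]
If $B$ is supported in a compact set $K$, then $g_\#B$ is supported in $g(K)$.
If moreover $g$ is the identity on $K$, then $g_\#B=B$.

\item \textit{Homotopy formula}~\cite[Section~6]{Fleming}.
For $v\in\R^N$, let $\tau_vB$ be the push-forward of $B$ by $z\mapsto z+v$, and
let $H_vB$ be the push-forward of $[0,1]\times B$ by $(t,z)\mapsto z+tv$. Then
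$H_v$ is a group morphism from $k$-chains to $(k+1)$-chains and
\[
\tau_vB-B=\pt H_vB+H_v\pt B,\qquad\qquad\M(H_vB)\le|v|\,\M(B).
\]
If $B$ is supported in a compact set $K$, then $H_vB$ is supported in
$K+[0,1]v$.

\item \textit{Cutting a normal chain}~\cite[Theorem~5.7]{Fleming}.
If $B$ is normal and $E$ is compact, then $B\restr\{\dist(\cdot,E)<s\}$ is
normal for almost every $s>0$.

\item \textit{Null supports}~\cite[Theorem~3.1]{White_def}.
If $\h^k(\supp B)=0$, then $B=0$.
\end{enumerate}

We say that $B$ is \emph{carried} by a Borel set $S$ if $\mu_B$ is, or
equivalently if $B=B\restr S$. By~(P1) we have
$\mu_B(\R^N\sm S)\le\mu_{B'}(\R^N\sm S)+\M(B-B')$ for every $B'$ of finite
mass. Therefore,
\begin{equation}\label{closed}
\text{a limit in mass of chains carried by $S$ is carried by $S$.}
\end{equation}
The chain $B$ is \emph{rectifiable} if it is carried by a $k$-rectifiable set.
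By~(P5), $\mu_B$ vanishes on compact $\h^k$-null sets, so $\mu_B\ll\h^k$ by
inner regularity. The mass measure of a rectifiable chain is thus a rectifiable
measure. Inner regularity also yields the next lemma.

\begin{lemma}\label{lem_carry}
Assume that $B$ is carried by a Borel set $S$.
\begin{enumerate}[(i)]
\item If $g$ is Lipschitz, then $g_\#B$ is carried by every Borel set which
contains $g(S)$.
\item If $B$ is normal and $\h^{k+1}(S+[0,1]v)=0$, then
$\M(\tau_vB-B)\le|v|\,\M(\pt B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose compact sets $K_j\subset S$ with $\mu_B(S\sm K_j)\to0$ and set
$B_j:=B\restr K_j$. Then $B_j\to B$, $g_\#B_j\to g_\#B$ and $H_vB_j\to H_vB$ in
mass. As $g_\#B_j$ is supported in $g(K_j)\subset g(S)$, point~(i) follows
from~\eqref{closed}. In case~(ii), the $(k+1)$-chain $H_vB_j$ is supported in
the $\h^{k+1}$-null set $K_j+[0,1]v$, so it vanishes by~(P5). Hence $H_vB=0$,
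and~(P3) gives $\tau_vB-B=H_v\pt B$ and the estimate.
\end{proof}

\section{Proof of the main results}\label{S_main}

In $\R^m\times\R^d$ we write $\tau_h$ for the translation by $(0,h)$, whether it
acts on points, on sets or on chains. The next proposition is the only place
where we use that $A$ is normal.

\begin{proposition}\label{prop_cont}
Let $A$, $f$ and $r$ be as in Theorem~\ref{thm_rank} and let $d:=k-r$. Let
$p:\R^n\to\R^d$ be linear, let $E\subset\R^n$ be compact, and set
\[
F:=(f,p):\R^n\to\R^m\times\R^d,\qquad\qquad B:=F_\#(A\restr E).
\]
Then the map $h\in\R^d\mapsto\tau_hB$ is continuous in mass.
\end{proposition}

\begin{proof}
\textit{Step 1. The swept set is negligible.}
Let $M_1,M_2,\dots$ be $k$-manifolds whose union carries $A$, and set
\begin{equation}\label{defS}
S_j:=\{x\in M_j:\dim f(T_xM_j)=r\},\qquad\qquad S:=\bigcup_jS_j.
\end{equation}
Each $S_j$ is the intersection of an open and a closed subset of $M_j$. Hence
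$S$ and $F(S)$ are $\sigma$-compact, and in particular Borel. By~\eqref{rank}
and~\eqref{tangent}, $S$ carries $A$.

Fix $h\in\R^d$ and consider the map $(t,x)\mapsto(f(x),p(x)+th)$ on the
$(k+1)$-manifold $\R\times M_j$. At a point $(t,x)\in\R\times S_j$, its
differential takes values in the space $f(T_xM_j)\times\R^d$, whose dimension
is $r+d=k$. Its $(k+1)$-dimensional Jacobian therefore vanishes on
$\R\times S_j$. By the area formula the image of $\R\times S_j$ is
$\h^{k+1}$-null. Taking the union over $j$, we get
\begin{equation}\label{null}
\h^{k+1}\big(F(S)+\R\,(0,h)\big)=0\qquad\text{for every }h\in\R^d.
\end{equation}

\noindent
\textit{Step 2. Approximation by normal chains.}
For $s>0$, let $U_s:=\{\dist(\cdot,E)<s\}$ and $B_s:=F_\#(A\restr U_s)$. Since
$E$ is closed,
\[
\M(B_s-B)\le\Lip(F)^k\,\mu_A(U_s\sm E)\longrightarrow0
\qquad\text{as }s\downarrow0.
\]
By Lemma~\ref{lem_carry}(i), $B_s$ is carried by $F(S)$. By~(P4) and~(P2), it is
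normal for almost every $s$. For such $s$, \eqref{null} allows us to apply
Lemma~\ref{lem_carry}(ii) to $B_s$. As translations preserve the mass, we
obtain for all $h,h'\in\R^d$,
\[
\M(\tau_{h'}B-\tau_hB)=\M(\tau_{h'-h}B-B)
\le2\,\M(B_s-B)+|h'-h|\,\M(\pt B_s).
\]
We conclude by letting first $h'\to h$ and then $s\downarrow0$.
\end{proof}

We also need coordinates adapted to $f$. They are given by the inverse function
theorem.

\begin{lemma}\label{lem_chart}
Let $M\subset\R^n$ be a $k$-manifold, let $a\in M$, let $f:\R^n\to\R^m$ be
linear and set $r:=\dim f(T_aM)$. There exist a compact neighborhood $E$ of $a$
in $M$, linear maps $q:\R^m\to\R^r$ and $p:\R^n\to\R^{k-r}$, and a Lipschitz
map $\Phi:\R^r\times\R^{k-r}\to\R^n$ such that
\begin{equation}\label{chart}
\Phi\big(q(f(x)),p(x)\big)=x\qquad\text{for every }x\in E.
\end{equation}
\end{lemma}

\begin{proof}
Choose $q$ injective on $f(T_aM)$ and $p$ injective on the $(k-r)$-dimensional
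space $T_aM\cap\ker f$. Then $(q\circ f,p)$ is injective on $T_aM$, so it maps
a neighborhood of $a$ in $M$ diffeomorphically onto an open subset of $\R^k$.
Let $\psi$ be the inverse diffeomorphism and let $D$ be a closed ball in its
domain, centered at the image of $a$. Take $E:=\psi(D)$, and let $\Phi$ be the
nearest point projection onto $D$ followed by $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rank}]
Let $d:=k-r$. We apply Lemma~\ref{lem_chart} to $M_j$ at each point of the set
$S_j$ defined in~\eqref{defS}. Countably many of the resulting sets $E$ cover
$S$, and $S$ carries $A$. It is therefore enough to fix one such $E$, with its
maps $q$, $p$, $\Phi$, and to find an $r$-rectifiable set which contains $f(x)$
for $\mu_A$-almost every $x\in E$. We set
\[
F:=(f,p),\qquad\quad B:=F_\#(A\restr E),\qquad\quad
Z:=\bigcup_{h\in\Q^d}\tau_hF(E).
\]
The set $Z$ is $\sigma$-compact.\medskip

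\noindent
\textit{Step 1. From rational translations to all translations.}
We claim that for \emph{every} $h\in\R^d$,
\begin{equation}\label{everyh}
(f(x),p(x)+h)\in Z\qquad\text{for $\mu_A$-almost every }x\in E.
\end{equation}
The chain $B$ is carried by $F(E)$, so $\tau_hB$ is carried by $Z$ for
$h\in\Q^d$. By Proposition~\ref{prop_cont} and~\eqref{closed}, this remains true
for every $h\in\R^d$. Hence $B$ is carried by $F(E)\cap\tau_{-h}Z$.

Now consider the Lipschitz map $\Psi(z,y):=\Phi(q(z),y)$. By~\eqref{chart},
$\Psi\circ F$ is the identity on $E$, so $A\restr E=\Psi_\#B$ by~(P2). By
Lemma~\ref{lem_carry}(i), this chain is carried by the Borel set
\[
\Psi\big(F(E)\cap\tau_{-h}Z\big)=\{x\in E:\tau_hF(x)\in Z\}.
\]
This proves~\eqref{everyh}.\medskip

\noindent
\textit{Step 2. Choice of a section.}
We use Fubini's theorem and, for fixed $x$, the change of variable $y=p(x)+h$:
\begin{align*}
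\int_{\R^d}\mu_A\big(\{x\in E:(f(x),y)\notin Z\}\big)\,dy
&=\int_E\LL^d\big(\{y:(f(x),y)\notin Z\}\big)\,d\mu_A(x)\\
&=\int_{\R^d}\mu_A\big(\{x\in E:(f(x),p(x)+h)\notin Z\}\big)\,dh.
\end{align*}
The last integral vanishes by~\eqref{everyh}. We can thus fix $y\in\R^d$ such
that $(f(x),y)\in Z$ for $\mu_A$-almost every $x\in E$. For such $x$ there exist
$x'\in E$ and $h\in\Q^d$ with $f(x)=f(x')$ and $p(x')=y-h$.
Applying~\eqref{chart} to $x'$, we get
\[
f(x)\in\bigcup_{h\in\Q^d}(f\circ\Phi)\big(\R^r\times\{y-h\}\big).
\]
The right-hand side does not depend on $x$. It is a countable union of Lipschitz
images of $\R^r$, so it is $r$-rectifiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For $l=1,2$, let $\pi^l:\R^n\to\R^{n_l}$ be the projection on the $l$-th factor.
\medskip

\noindent
\textit{(i)$\implies$(ii).}
By~(i), $\dim\pi^l(T_x\mu_A)=k_l$ for $\mu_A$-almost every $x$.
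Theorem~\ref{thm_rank} gives $k_l$-rectifiable sets $\Sigma^l\subset\R^{n_l}$
such that $\pi^l(x)\in\Sigma^l$ for $\mu_A$-almost every $x$ and $l=1,2$. This
means that $\Sigma^1\times\Sigma^2$ carries $A$.\medskip

\noindent
\textit{(ii)$\implies$(i).}
We include this easy direction for completeness. Let $M$ be a $k$-manifold, let
$l\in\{1,2\}$, and let $a\in M$ be such that $r:=\dim\pi^l(T_aM)>k_l$. Apply
Lemma~\ref{lem_chart} with $f=\pi^l$. By~\eqref{chart},
\[
E\cap(\Sigma^1\times\Sigma^2)\subset\Phi\big(q(\Sigma^l)\times\R^{k-r}\big).
\]
Since $r>k_l$ we have $\h^r(\Sigma^l)=0$, hence $\LL^r(q(\Sigma^l))=0$ and the
right-hand side is $\h^k$-null. Consequently $\mu_A(E)=0$. Countably many such
sets $E$ cover $\{a\in M:\dim\pi^l(T_aM)>k_l\}$, so this set is $\mu_A$-null.

As $A$ is carried by countably many $k$-manifolds, we deduce
from~\eqref{tangent} that, for $\mu_A$-almost every $x$, the plane
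$T:=T_x\mu_A$ satisfies $\dim\pi^l(T)\le k_l$ for $l=1,2$. On the other hand,
$T\subset\pi^1(T)\times\pi^2(T)$ and $\dim T=k_1+k_2$. The two inequalities and
the inclusion are therefore equalities, which is~(i).
\end{proof}

\end{document}
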